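\documentclass[10pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\hol}{\hat{o}}
\newcommand{\hato}{\,\hat{\otimes}}
\newcommand{\car}{\stackrel{\cong}{\longrightarrow}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title[Line bundles on the character variety]{Line bundles on the character variety of $p$-adic Fourier theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Q_p\subseteq L\subseteq K$ be finite extensions and let $\hol$ be the
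Schneider-Teitelbaum variety of locally $L$-analytic characters of the
integers of $L$. A theorem of T. Schmidt says that $\Pic(\hol_K)$ is
profinite and that, for $L\neq\Q_p$, the class of the unit section has
infinite order. We give a short proof. For the first assertion we exhaust
$\hol_K$ by twisted open discs, whose normalized units form compact groups.
This exhibits $\Pic(\hol_K)$ as the cokernel of a continuous map of pro-$p$
groups. For the second we evaluate a hypothetical generator at torsion
characters and obtain valuations which are too small to occur in the
relevant cyclotomic fields.
\end{abstract}

\maketitle

\section{Introduction}

Over a finite extension of $\Q_p$ every line bundle on the open unit disc
$\B$ is trivial, by a theorem of M. Lazard \cite{Lazard}. This can fail for
a twisted form of $\B$, i.e. for a space which turns into $\B$ only after
an extension of scalars. An important example arises in representation
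theory. Let $L$ be a finite extension of $\Q_p$ with ring of integers $o$.
P. Schneider and J. Teitelbaum \cite{ST} showed that the locally
$L$-analytic characters of $o$ are the points of a rigid group $\hol$ over
$L$ which becomes isomorphic to $\B$ over $\C_p$. For $K/L$ finite, the
functions on $\hol_K$ are the $K$-valued locally analytic distributions on
$o$. They also showed that for $L\neq\Q_p$ the ideal of the unit section is
not principal (loc.cit., Lem. 3.10).

\vskip8pt

The main theorem of T. Schmidt's article \cite{Schmidt} goes much further:
the group $\Pic(\hol_K)$ is profinite and, if $L\neq\Q_p$, the ideal sheaf
of the unit section has infinite order in it. The purpose of this note is
to give a simpler proof of this theorem, which also shows that
$\Pic(\hol_K)$ is pro-$p$ (Thm. \ref{theo-main}). We use only the
uniformization theorem of \cite{ST}, which is Schmidt's starting point as
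well, and textbook facts.

\vskip8pt

Let us compare the two proofs. For profiniteness, Schmidt covers $\hol_K$
by twisted \emph{closed} discs. He proves that their class groups are
finite, using divisor theory, an estimate for cocycles and compactness of
restriction operators. He then passes to the limit by a spectral sequence
and an argument of L. Gruson \cite{Gruson}. (Finiteness is now known for
all smooth geometrically connected affinoid curves over a $p$-adic field,
by an argument of M. Sa\"{\i}di with integral models, cf. \cite{Saidi},
Prop. 4.1.) We keep from \cite{Schmidt} the idea of trivializing pieces of
$\hol_K$ over finite extensions and of working with Galois cocycles
normalized at the origin. However, our pieces are twisted \emph{open} discs.
The normalized units on an open unit disc over a $p$-adic field $E$ form
the compact group $1+w\,o_E[[w]]$. All the descent and gluing data for a
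line bundle therefore lie in one compact group, and neither a finiteness
theorem nor a passage to the limit is needed. Moreover, the trivializations
over finite extensions are obtained by merely approximating a coordinate,
so that periods and the explicit descent datum of $\hol$ play no role.

\vskip8pt

For the assertion on the unit section, Schmidt turns a generator $f$ of a
power of its ideal into a finite flat morphism $\hol_K\rightarrow\B_K$. He
reaches a contradiction by proving, with methods of A.J. de Jong, that the
rings of functions bounded by $1$ form an integral extension. We simply
evaluate $f$. A character of order $p^n$ is rational over $K(\mu_{p^n})$,
a field whose ramification index grows like $p^n$. Its coordinate on the
disc can have valuation of size $p^{-n[L:\Q_p]}$. The existence of $f$
would make these two rates comparable. The test points themselves are
familiar: their valuations are exploited by K. Ardakov and L. Berger
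\cite{AB}, and their cyclotomic fields of definition are central to
U. Colovi\'c's recent determination of the bounded functions on $\hol$
\cite{Colovic}. We do not use the results of these articles.

\vskip8pt

The note is organized as follows. Sect. \ref{section-units} recalls the
units of an open disc. In sect. \ref{section-forms} we prove
profiniteness for a general twisted open disc. In sect.
\ref{section-fourier} we specialize to $\hol_K$, treat the unit section and
obtain the theorem. A final subsection, which is not part of the proof,
checks that our topology on $\Pic(\hol_K)$ is the one found in
\cite{Schmidt}.

\section{Preliminaries on units}\label{section-units}

All fields are complete subfields of $\C_p$. We write $v$ for the valuation
with $v(p)=1$ and put $|x|=p^{-v(x)}$. The ring of integers of a field $E$
is $o_E$, and a subscript $E$ on a rigid space denotes base change.

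For a reduced rigid space $Y$ with a rational point $0$ let
\[U(Y):=\{u\in\Os(Y)^\times : u(0)=1\},\]
with the topology of uniform convergence on affinoid open subsets.
Restriction, finite extension of scalars and Galois conjugation are
continuous for this topology.

\begin{lem}\label{lem-units}
Let $w$ be the coordinate on the open unit disc $\B_E$. Then
\[U(\B_E)=1+w\,o_E[[w]].\]
In particular, every unit on $\B_E$ has constant absolute value. If
$E/\Q_p$ is finite, then $U(\B_E)$ is a pro-$p$ group.
\end{lem}
\begin{proof}
A function $1+\sum_{i\geq1}c_iw^i$ on the closed disc of radius
$r\in p^\Q$ is invertible if and only if $|c_i|r^i<1$ for all $i$, cf.
\cite{BGR}, Prop. 5.1.3/1. Letting $r\rightarrow1$ gives the first two
assertions. For a series in $o_E[[w]]$ the terms of degree $\geq k$ are
bounded by $r^k$ on the disc of radius $r<1$. The topology of $U(\B_E)$ is
therefore that of coefficientwise convergence. Thus $U(\B_E)$ is the inverse
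limit of its images in the rings $o_E[w]/(p^k,w^k)$, and these images are
finite $p$-groups if $E/\Q_p$ is finite.
\end{proof}

\section{Picard groups of twisted open discs}\label{section-forms}

Let $K/\Q_p$ be finite. In this section $X$ is a rigid space over $K$ with a
point $0\in X(K)$ and an isomorphism
\[z:X_{\C_p}\car\B_{\C_p},\qquad z(0)=0.\]
We suppose that $X$ has an admissible covering by affinoids
$X_1\subseteq X_2\subseteq\dots$ with $X_{n,\C_p}=\{|z|\leq r_n\}$, for some
radii $r_1<r_2<\dots<1$ in $p^\Q$.

\begin{lem}\label{lem-discs}
For every $n$ there is an admissible open $Y_n\subseteq X_n$ with
$Y_n(\C_p)=\{|z|<r_n\}$. Over some finite Galois extension $K_n/K$ the space
$X_n$ becomes the closed unit disc, in such a way that $Y_n$ becomes the
open unit disc and $0$ the origin.
\end{lem}
\begin{proof}
Let $A:=\Os(X_n)$ and $t:=z/c$ where $c\in\C_p$, $|c|=r_n$. Then
$A\hato_K\C_p$ is the Tate algebra $\C_p\langle t\rangle$; let $\|.\|$ be
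its Gauss norm. Since $\bar{K}$ is dense in $\C_p$, there are a finite Galois
extension $E/K$ and $w\in A\otimes_KE$ with $\|w-t\|<1$. Subtracting $w(0)$
we may assume $w(0)=0$. As $w$ and $t$ have the same reduction, the map
\[E\langle T\rangle\longrightarrow A\otimes_KE,\qquad T\mapsto w\]
becomes bijective after applying $\hato_E\C_p$, cf. \cite{BGR}, Cor.
5.1.4/10. By the Hahn-Banach theorem (\cite{NFA}, \S9), $E$ is a direct
summand of the $E$-Banach space $\C_p$. So our map is a direct summand of
its base change and is itself bijective. This identifies $X_{n,E}$ with
the closed unit disc, with coordinate $w$.

Each conjugate $\sigma(w)$, $\sigma\in\Gal(E/K)$, is then also a coordinate
vanishing at $0$. Over $\C_p$ any two such coordinates are multiples of one
another by functions of norm $\leq1$. Hence $|\sigma(w)|=|w|=|t|$ at every
point of $X_n(\C_p)$. The function $N:=\prod_\sigma\sigma(w)$ lies in $A$, and
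we may take $Y_n:=\{|N|<1\}$ and $K_n:=E$.
\end{proof}

Since $Y_n\subseteq X_n\subseteq Y_{n+1}$, the $Y_n$ form an increasing
admissible covering of $X$. We enlarge the fields so that
$K_n\subseteq K_{n+1}$ and put
\[G_n:=\Gal(K_n/K),\qquad U_n:=U(Y_{n,K_n}),\qquad U'_n:=U(Y_{n,K_{n+1}}).\]
By the two lemmas $U_n$ and $U'_n$ are pro-$p$ groups. They carry continuous
actions of $G_n$ and $G_{n+1}$ respectively. We omit from the notation the
continuous maps $U_n\rightarrow U'_n\leftarrow U_{n+1}$ and the projection
$G_{n+1}\rightarrow G_n$. Let
\[Z\subseteq\prod_{n\geq1}\big(\Map(G_n,U_n)\times U'_n\big)\]
be the group of all families $(a_n,b_n)_n$ such that
\begin{align}
a_n(\sigma\tau)&=a_n(\sigma)\,\sigma(a_n(\tau))
&&\text{for }\sigma,\tau\in G_n,\label{cocycle}\\
a_{n+1}(\sigma)\,b_n&=a_n(\sigma)\,\sigma(b_n)
&&\text{for }\sigma\in G_{n+1}.\label{glue}
\end{align}
These are closed conditions, so $Z$ is an abelian pro-$p$ group. There is a
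continuous homomorphism
\[\partial:\prod_{n\geq1}U_n\longrightarrow Z,\qquad
(u_n)_n\mapsto\big(\sigma\mapsto\sigma(u_n)/u_n,\ \ u_{n+1}/u_n\big)_n.\]
Its image is compact, hence closed, and so $Z/\im\partial$ is a pro-$p$ group.

\begin{prop}\label{prop-profinite}
We have $\Pic(X)\cong Z/\im\partial$. In particular, $\Pic(X)$ is a pro-$p$
group.
\end{prop}
\begin{proof}
Let $\M$ be a line bundle on $X$ and $\epsilon$ a $K$-basis of its fibre at
$0$. Since $\Os(X_{n,K_n})\cong K_n\langle T\rangle$ is a principal ideal
domain, $\M$ becomes trivial on $X_{n,K_n}$. It therefore has a generator
$s_n$ on $Y_{n,K_n}$, which we scale so that $s_n(0)=\epsilon$. The equations
\begin{equation}\label{data}
\sigma(s_n)=a_n(\sigma)s_n,\qquad s_{n+1}=b_ns_n
\end{equation}
define $a_n(\sigma)\in U_n$ and $b_n\in U'_n$. Computing $\sigma\tau(s_n)$
and $\sigma(s_{n+1})$ in two ways gives (\ref{cocycle}) and (\ref{glue}).
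The other choices of generators are the $u_ns_n$ with $u_n\in U_n$, and
they multiply the family $(a_n,b_n)_n$ by $\partial((u_n)_n)$. Scaling
$\epsilon$ and all $s_n$ by one element of $K^\times$ does not change the
family. Tensor products of bundles correspond to products of families, so we
obtain a homomorphism $\Pic(X)\rightarrow Z/\im\partial$.

If $\M$ lies in its kernel, we can choose the $s_n$ so that all $a_n$ and
$b_n$ equal $1$. Then $s_n$ is $G_n$-invariant, hence a generator of $\M$
on $Y_n$, and these generators glue. So $\M$ is trivial.

Conversely, let $(a_n,b_n)_n\in Z$, and take the free rank one sheaf on
$Y_{n,K_n}$ with a basis called $s_n$. By (\ref{cocycle}) the first equation
in (\ref{data}) defines a semilinear $G_n$-action on it. By Galois descent
for modules, applied on the affinoid open subsets of $Y_n$, it comes from
a line bundle $\M_n$ on $Y_n$. By (\ref{glue}) the isomorphism
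$s_{n+1}\mapsto b_ns_n$ on $Y_{n,K_{n+1}}$ is $G_{n+1}$-equivariant, so it
descends to $\M_{n+1}|_{Y_n}\cong\M_n$. As the covering is increasing, these
isomorphisms and their composites glue the $\M_n$ to a line bundle on $X$.
By construction it gives rise to the family $(a_n,b_n)_n$.
\end{proof}

\section{$p$-adic Fourier theory}\label{section-fourier}

Let $L/\Q_p$ be an extension of finite degree $d$, with ramification index
$e$ and a residue field of $q$ elements. Thus $q^e=p^d$. Let $o:=o_L$ and
let $K/L$ be finite. The variety $\hol$ of \cite{ST}, \S2 is a smooth rigid
curve over $L$. For any complete field $L\subseteq E\subseteq\C_p$ the set
$\hol(E)$ is naturally the group of locally $L$-analytic characters
$o\rightarrow E^\times$. We write $0$ for the trivial character and
$\I\subseteq\Os_{\hol_K}$ for its invertible ideal sheaf.

\subsection{Lubin-Tate groups}
Let $\pi$ be a prime element of $o$ and $\G$ the Lubin-Tate formal
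$o$-module with $[\pi](T)=\pi T+T^q$. It makes $\B(\C_p)$ into an
$o$-module. Put
\[\gamma:=\frac{q}{e(q-1)},\qquad r_n:=p^{-\gamma p^{-dn}}.\]
The uniformization theorem (\cite{ST}, Prop. 3.1 and Thm. 3.6) provides an
isomorphism of rigid spaces
\[z:\hol_{\C_p}\car\B_{\C_p}\]
which carries the product of characters to the group law of $\G$. It also
provides an admissible covering of $\hol$ by $L$-affinoids $\hol_n$ with
$\hol_{n,\C_p}=\{|z|\leq r_n\}$. Hence $X:=\hol_K$ and $X_n:=\hol_{n,K}$
satisfy the hypotheses of sect. \ref{section-forms}.

For $k\geq1$ the quotient
$[\pi^k](T)/[\pi^{k-1}](T)=\pi+[\pi^{k-1}](T)^{q-1}$ is an Eisenstein
polynomial over $o$ of degree $(q-1)q^{k-1}$. Its roots are killed by
$\pi^k$ and have valuation $\gamma q^{-k}$. For each $n\geq1$ we choose a
root with $k=en$ and let $\chi_n$ be the corresponding character. Since
$\pi^{en}o=p^no$ we have $\chi_n^{p^n}=1$, and therefore
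\begin{equation}\label{torsion}
\chi_n\in\hol\big(K(\mu_{p^n})\big),\qquad v(z(\chi_n))=\gamma p^{-dn}.
\end{equation}

\subsection{The unit section}

\begin{prop}\label{prop-order}
If $\I^m$ is trivial for some $m\geq1$, then $L=\Q_p$.
\end{prop}
\begin{proof}
Let $f\in\Os(\hol_K)$ generate $\I^m$. Over $\C_p$ the function $z^m$ is
another generator, so $f/z^m$ is a unit on the open disc. By Lemma
\ref{lem-units} it has constant absolute value. According to (\ref{torsion})
the element
\[y_n:=f(\chi_n)/f(\chi_{n+1})\]
thus lies in $K(\mu_{p^{n+1}})^\times$ and has valuation
$m\gamma(1-p^{-d})p^{-dn}>0$. The ramification index of
$K(\mu_{p^{n+1}})$ over $\Q_p$ is at most $e_Kp^{n+1}$, where $e_K$ is that
of $K$. Consequently
\[\frac{1}{e_Kp^{n+1}}\leq v(y_n)\leq\frac{m\gamma}{p^{dn}}\]
for all $n\geq1$. Letting $n\rightarrow\infty$ forces $d=1$.
\end{proof}

Propositions \ref{prop-profinite} and \ref{prop-order} together prove
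Schmidt's theorem, in the following form.

\begin{theo}\label{theo-main}
For all finite extensions $\Q_p\subseteq L\subseteq K$ the group
$\Pic(\hol_K)$ is pro-$p$, and in particular profinite. If $L\neq\Q_p$, the
ideal sheaf $\I$ of the unit section has infinite order in $\Pic(\hol_K)$.
\end{theo}

Remark: An infinite profinite group is uncountable. For $L\neq\Q_p$ the
abstract group $\Pic(\hol_K)$ is therefore neither torsion nor finitely
generated.

\subsection{Comparison with the affinoid covering}
In \cite{Schmidt} the topology on $\Pic(\hol_K)$ is that of the inverse
limit of the finite groups $\Pic(X_n)$. We did not need this description,
but it can be read off from ours. The averaging device in the proof is that
of \cite{Schmidt}, Lem. 3.3, where it is attributed to Schneider-Teitelbaum.

\begin{prop}
Each $\Pic(X_n)$ is a finite $p$-group, and restriction gives an isomorphism
of topological groups $\Pic(X)\car\varprojlim_n\Pic(X_n)$.
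\end{prop}
\begin{proof}
The map $\Pic(X)\rightarrow\Pic(X_n)$ is onto, because $\Pic(X_n)$ is
generated by ideal sheaves of points and these extend to $X$. Choose
$c\in K_{n+1}$ of trace $1$ over $K$. In the notation of (\ref{data}) the
section
\[\sum_{\sigma\in G_{n+1}}\sigma(cs_{n+1})=
\Big(1+\sum_{\sigma\in G_{n+1}}\sigma(c)\,(a_{n+1}(\sigma)-1)\Big)s_{n+1}\]
is Galois invariant. It generates $\M$ on $X_n$ as soon as all
$a_{n+1}(\sigma)-1$ have supremum norm $<|c|^{-1}$ on $X_{n,K_{n+1}}$. This
condition defines a neighbourhood of $1$ in $Z$. Hence
$\Pic(X)\rightarrow\Pic(X_n)$ has open kernel and $\Pic(X_n)$ is a finite
$p$-group.

The map to the inverse limit is now continuous with compact source and dense
image, so it remains to prove that it is injective. Let $\M$ be trivial on
every $X_n$ and let $\zeta\in Z$ represent it. A generator on $X_{n+1}$ with
value $\epsilon$ at $0$ can serve as $s_1,\dots,s_{n+1}$. So the set of
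$u\in\prod_jU_j$ for which $\partial(u)$ and $\zeta$ agree in the components
of index $\leq n$ is nonempty. These sets are closed and decrease with $n$.
By compactness they have a common element, whence $\zeta\in\im\partial$.
\end{proof}

\end{document}
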